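# On Negligible Inputs and Full Abstraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when applicative bisimilarity is fully abstract for a λ-calculus with recursive types and continuous sampling. Barthe, Crubillé, Dal Lago and Gavazzo proved that state bisimilarity, event bisimilarity, logical equivalence and testing equivalence all equal contextual equivalence if the primitives are continuous. We allow arbitrary Borel primitives, and show that the five relations coincide *if and only if* any two programs of type $\mathsf{real}\to\mathsf{real}$ that agree on almost every input agree on every input. This condition is strictly weaker than continuity, and is equivalent to it for semialgebraic primitives. When it fails, state bisimilarity is incomplete and the other three relations are unsound. In particular, applicative bisimilarity is not fully abstract for the stochastic λ-calculus with comparisons, which answers an open question. Finally, giving the environment a memory makes event bisimilarity fully abstract with no hypothesis on the primitives.

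## 1 Introduction

Contextual equivalence is the reference notion of equality for higher-order programs, but it is hard to establish directly. Applicative bisimilarity [1] replaces contexts by a simple game, in which the environment evaluates programs and passes them arguments. For call-by-value languages with *discrete* probabilistic choice, nothing is lost in this replacement [6].

With *continuous* sampling, the game is played on a labelled Markov process (LMP) with uncountably many labels. Bisimilarity then comes in two forms, *state* and *event* bisimilarity, and the second coincides with logical and testing equivalence. Dal Lago and Gavazzo [8] proved state bisimilarity sound and left its completeness open. Barthe, Crubillé, Dal Lago and Gavazzo [2] proved that all four relations equal contextual equivalence when every primitive function is continuous and there are no Boolean tests on reals. For the unrestricted calculus they showed that event bisimilarity is unsound. They left open whether continuity is necessary, and whether state bisimilarity is complete without it.

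We therefore ask: for which primitives, *exactly*, does full abstraction hold? The answer involves only first-order programs and null sets. Call a *spike* a pair of programs of type $\mathsf{real}\to\mathsf{real}$ whose output distributions differ on a nonempty set of inputs of Lebesgue measure zero. Our main theorem is a dichotomy. If the language has no spike, all five equivalences coincide. If it has one, none of the other four is contextual equivalence.

The negative half is already visible in the programs

$$\mathsf{let}\ x=\mathsf{sample}\ \mathsf{in}\ \lambda y.\,(y<x)\qquad\text{and}\qquad \mathsf{let}\ x=\mathsf{sample}\ \mathsf{in}\ \lambda y.\,(y\le x).$$

A context can locate $x$ to any precision by bisection. But a terminating run makes finitely many calls, and almost surely none of them is at $x$. State bisimilarity may use any Borel property of the behaviour of a function. It can thus pass to the limit, recover $x$, and *then* call the function at $x$.

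### 1.1 Outline and Summary of Contributions

Sections 2 and 3 present the calculus and its equivalences. The remaining sections contain our results.

- Section 4 introduces *randomly testable* LMPs and proves that their state and event bisimilarities coincide (Theorem 4.2). This class strictly contains the Feller continuous LMPs of [2].
- Section 5 proves full abstraction for every language without spikes (Theorem 5.3).
- Section 6 adds a memory to the LMP. Event bisimilarity, logical equivalence and testing equivalence then become fully abstract for all primitives (Theorem 6.2).
- Section 7 proves the converse of Theorem 5.3. This gives the main result (Theorem 7.4) and the incompleteness of applicative bisimilarity (Corollary 7.5).
- Section 8 compares our condition with continuity. Continuity is sufficient (Proposition 8.1) and is not necessary (Example 8.2), but it is necessary for semialgebraic primitives (Theorem 8.4).

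## 2 A Stochastic λ-Calculus over an Arbitrary Signature

We use the calculus of [2], generalized to allow random primitives. All kernels are subprobability kernels. On Euclidean spaces, "null" and "almost every" refer to Lebesgue measure, written $\mathrm{Leb}$.

### 2.1 Syntax and Static Semantics

Types, values and terms are given by the following grammars, where $I$ is finite and $r\in\mathbb R$:

$$
\begin{aligned}
\sigma&::=\alpha\mid\mathsf{real}\mid\textstyle\sum_{i\in I}\sigma_i\mid\sigma\to\sigma\mid\mu\alpha.\sigma\\
V&::=x\mid r\mid\mathsf{in}_i V\mid\lambda x.M\mid\mathsf{fold}\,V\\
M&::=V\mid p(V,\dots,V)\mid VV\mid\mathsf{let}\ x=M\ \mathsf{in}\ M\mid\mathsf{case}\ V\ \mathsf{of}\ \{\mathsf{in}_i x\Rightarrow M_i\}\mid\mathsf{unfold}\,V.
\end{aligned}
$$

The typing rules are the usual ones, and expressions carry their types. The empty sum is $\mathsf{void}$. We put $\mathsf{unit}=\mathsf{void}\to\mathsf{void}$ and $\mathsf{bool}=\mathsf{unit}+\mathsf{unit}$. A term written where a value is expected abbreviates a $\mathsf{let}$. Recursive types provide integer arithmetic, general recursion, and a divergent term $\Omega$.

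**Definition 2.1.** A *signature* is a countable set of *primitives* $p$. Each is a kernel from some $\mathbb R^n$ to $\mathbb R$ (a *numerical* primitive) or to $\{\mathsf{true},\mathsf{false}\}$ (a *Boolean* primitive). Borel functions count as deterministic kernels. Every signature contains the uniform distribution $\mathsf{sample}$ on $[0,1]$, the operations $+,-,\times$, and a Borel function $\mathit{op}:\mathbb R^2\to[0,1]$ such that $\mathit{op}(x,y)=1$ exactly when $x\le y$.

In the calculus $\Lambda_{\mathbb P}$ of [2], the primitives are $\mathsf{sample}$, countably many Borel functions, and the tests $=$ and $<$. In its fragment $\Lambda^c_{\mathbb P}$, the functions are continuous and the tests are absent.

The *shape* of an expression is obtained by replacing its occurrences of numerals by distinct fresh variables. There are countably many shapes. Terms and values thus form countable sums of Euclidean spaces, on which substitution is Borel.

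### 2.2 Dynamic Semantics

Evaluation contexts are $E::=[\cdot]\mid\mathsf{let}\ x=E\ \mathsf{in}\ M$. Inside them, we use the deterministic reductions

$$
\begin{gathered}
(\lambda x.M)V\to M[V/x],\qquad \mathsf{let}\ x=V\ \mathsf{in}\ M\to M[V/x],\\
\mathsf{case}\ \mathsf{in}_jV\ \mathsf{of}\ \{\mathsf{in}_ix\Rightarrow M_i\}\to M_j[V/x],\qquad\mathsf{unfold}(\mathsf{fold}\,V)\to V,
\end{gathered}
$$

and $p(\vec r)$ steps to a value drawn from the kernel $p$. For closed $M$, let $[\![M]\!]_n$ be the subdistribution of values reached in fewer than $n$ steps, and let $[\![M]\!]=\sup_n[\![M]\!]_n$. This is the standard small-step presentation [5] of the semantics in [2]. Cutting a run at the point where $M$ returns gives

$$[\![E[M]]\!]=\int[\![E[V]]\!]\;[\![M]\!](dV),\tag{1}$$

$$[\![\mathsf{let}\ x=M\ \mathsf{in}\ N]\!]_{n+1}\le\int[\![N[V/x]]\!]_n\;[\![M]\!]_n(dV),\tag{2}$$

$$[\![E[M]]\!]_{n+1}\le\int[\![E[V]]\!]_n\;[\![M]\!](dV)\quad\text{if $M$ is not a value.}\tag{3}$$

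### 2.3 Contextual Equivalence

A *context* $C$ is a closed term of type $\mathsf{real}$ with any number of holes $\Box$ in term position. Closed terms of the same type are *contextually equivalent*, written $M\equiv N$, if $[\![C[M]]\!]=[\![C[N]]\!]$ for all $C$. Values are compared as terms. Holes in value position would add nothing, since they can be bound by $\mathsf{let}\ x=\Box$.

We need a context lemma of a familiar kind [15, 22].

**Lemma 2.2.** *If $[\![E[M]]\!]=[\![E[N]]\!]$ for every closed $E$ with result type $\mathsf{real}$, then $M\equiv N$.*

*Proof.* By symmetry it suffices to prove $[\![C[M]]\!]_n\le[\![C[N]]\!]$ for all $C$. We use induction on $n$, the case $n=0$ being trivial.

Suppose that $C$ has a hole in evaluation position. Fill that hole alone with $M$, obtaining $C'$. Then $C'[M]=C[M]$, and $[\![C'[N]]\!]=[\![C[N]]\!]$ by hypothesis. We may therefore assume that $C$ is a numeral or has a redex in evaluation position. The first case is trivial. In the second, one step takes $C$ to a subdistribution of contexts that does not depend on how the holes are filled. The induction hypothesis applies to each of these contexts. ∎

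### 2.4 Spikes

**Definition 2.3.** A *spike* is a pair of closed values $F,G:\mathsf{real}\to\mathsf{real}$ such that $\{r:[\![Fr]\!]\ne[\![Gr]\!]\}$ is nonempty and null. A signature is *spike-free* if it admits no spike.

For example, $\lambda y.\,\mathsf{if}\ y=0\ \mathsf{then}\ 1\ \mathsf{else}\ 0$ and $\lambda y.0$ form a spike in $\Lambda_{\mathbb P}$.

**Lemma 2.4.** *Let the signature be spike-free, and let $P,Q:\mathsf{real}$ have free variables among $y_1,\dots,y_n:\mathsf{real}$. If $[\![P[\vec r/\vec y]]\!]=[\![Q[\vec r/\vec y]]\!]$ for almost every $\vec r$, then this holds for every $\vec r$.*

*Proof.* We use induction on $n$. By Fubini's theorem, for almost every $(r_1,\dots,r_{n-1})$ the equation holds for almost every $r_n$. As there is no spike, it then holds for every $r_n$. Now fix any $r_n$ and apply the induction hypothesis. ∎

## 3 On Labelled Markov Processes and Their Equivalences

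### 3.1 Four Equivalences

An *LMP* consists of a standard Borel space $S$ of states, an arbitrary set $\mathcal A$ of labels, and a kernel $h_a$ from $S$ to $S$ for each $a\in\mathcal A$.

- An equivalence relation $R$ is a *state bisimulation* if $s\,R\,s'$ implies $h_a(s,X)=h_a(s',X)$ for all $a$ and all $R$-closed Borel sets $X$. The union of these relations is $\sim_{\rm state}$.
- An *event bisimulation* is a sub-σ-algebra with respect to which every $h_a$ is still a kernel. We write $s\sim_{\rm event}s'$ if some event bisimulation does not separate $s$ from $s'$.
- *Formulas* are $\phi::=\top\mid\phi\wedge\phi\mid\langle a\rangle_q\phi$, with $q$ rational. The last one holds at $s$ if $h_a(s)$ gives mass greater than $q$ to the states satisfying $\phi$. We write $s\sim_{\rm logic}s'$ if $s$ and $s'$ satisfy the same formulas.
- *Tests* are $t::=\omega\mid t\wedge t\mid a\cdot t$. Their success probabilities are $\Pr_\omega=1$, $\Pr_{t\wedge t'}=\Pr_t\Pr_{t'}$ and $\Pr_{a\cdot t}(s)=\int\Pr_t\,dh_a(s)$. We write $s\sim_{\rm test}s'$ if $\Pr_t(s)=\Pr_t(s')$ for all $t$.

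**Theorem 3.1** ([9, 21]; see [2, §3]). *In every LMP, ${\sim_{\rm state}}\subseteq{\sim_{\rm event}}={\sim_{\rm logic}}={\sim_{\rm test}}$.*

We also use two facts from descriptive set theory [14, §14]. Analytic sets are closed under countable unions and intersections, and under Borel images and preimages. Two disjoint analytic sets can be separated by a Borel set (Lusin's theorem).

### 3.2 The Applicative LMP

**Definition 3.2** ([2]). The states of the LMP $\mathcal M$ are of two disjoint *sorts*: closed terms and closed values. Its labels are the closed types, the closed values, $\mathit{eval}$, $\mathit{unfold}$, the symbols $\mathit{case}(i)$, and the symbols $({\le}q)$ for $q\in\mathbb Q$. The transitions are as follows, and all others are zero:

$$
\begin{aligned}
h_\sigma(s)&=\delta_s\ \text{ if $s$ has type }\sigma,& h_{\mathit{eval}}(M)&=[\![M]\!],\\
h_U(V)&=\delta_{VU}\ \text{ if $VU$ is well typed},& h_{\le q}(r)&=\mathit{op}(r,q)\,\delta_r,\\
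h_{\mathit{case}(i)}(\mathsf{in}_iV)&=\delta_V,& h_{\mathit{unfold}}(\mathsf{fold}\,V)&=\delta_V.
\end{aligned}
$$

*Applicative bisimilarity* is $\sim_{\rm state}$ on $\mathcal M$. Relations on $\mathcal M$ are compared with $\equiv$ on pairs of states of the same sort and type. A relation is *sound* if it is contained in $\equiv$, and *complete* if it contains $\equiv$.

**Lemma 3.3.** *The following hold in $\mathcal M$.*

1. *Terms of the same type with the same semantics are test equivalent.*
2. *If $s\sim_{\rm test}s'$, $h_a(s)=\delta_u$ and $h_a(s')=\delta_{u'}$, then $u\sim_{\rm test}u'$.*
3. *Test equivalent numerals are equal. Test equivalent terms of type $\mathsf{real}$ have the same semantics.*
4. *Let $\gamma$ be $\mathsf{real}$ or $\mathsf{real}+\mathsf{real}$. A state that is test equivalent to a value $V:\gamma\to\mathsf{real}$ is a value $W$ of that type, and $[\![WU]\!]=[\![VU]\!]$ for all closed values $U:\gamma$.*

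*Proof.* Item 1 is an induction on tests. Item 2 follows from $\Pr_{a\cdot t}(s)=\Pr_t(u)$. For item 3, repeating the label $({\le}q)$ $k$ times succeeds at $r$ with probability $\mathit{op}(r,q)^k$. This tends to the indicator of $r\le q$, so tests determine distribution functions at rational points. In item 4, the state must accept the label $\gamma\to\mathsf{real}$ and an argument, which fixes its sort and type. Items 2 and 3 then apply. ∎

### 3.3 Tests as Programs

Tests can be compiled into contexts [2, 6]. We need a version of this construction that controls the whole output distribution.

Let $t$ be a test whose value labels may contain real variables, and let $e$ be a possibly open term or value. Define a term $T_t(e):\mathsf{real}$ by

$$
\begin{aligned}
T_\omega(e)&=1,&T_{t\wedge t'}(e)&=T_t(e)\times T_{t'}(e),\\
T_{\sigma\cdot t}(e)&=T_t(e),&T_{\mathit{eval}\cdot t}(M)&=\mathsf{let}\ z=M\ \mathsf{in}\ T_t(z),\\
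T_{U\cdot t}(V)&=T_t(VU),&T_{\mathit{unfold}\cdot t}(V)&=\mathsf{let}\ z=\mathsf{unfold}\,V\ \mathsf{in}\ T_t(z),\\
T_{(\le q)\cdot t}(V)&=\mathit{op}(V,q)\times T_t(V),&T_{\mathit{case}(i)\cdot t}(V)&=\mathsf{case}\ V\ \mathsf{of}\ \{\mathsf{in}_iz\Rightarrow T_t(z);\ \text{otherwise }\Omega\}.
\end{aligned}
$$

If the first label does not fit the sort and type of $e$, the result is $\Omega$ instead.

Let $t^{(k)}$ be $t$ with each label $({\le}q)$ repeated $k$ times. Let $t_{(j)}$ be $t$ with each such label replaced by $({\le}j)$.

**Lemma 3.4.** *For a closed test $t$ and a state $s$, the measure $[\![T_t(s)]\!]$ is concentrated on $[0,1]$. Its $k$-th moment is $\Pr_{t^{(k)}}(s)$ for $k\ge1$, and its total mass is $\lim_{j\to\infty}\Pr_{t_{(j)}}(s)$. In particular ${\equiv}\subseteq{\sim_{\rm test}}$.*

*Proof.* We use induction on $t$ and equation (1). The two factors of a product are evaluated independently, so their moments and masses multiply. The label $({\le}q)$ contributes the factor $\mathit{op}(r,q)^k$ to the $k$-th moment and the factor $1$ to the mass. For the mass, note that $\mathit{op}(r,j)=1$ once $j\ge r$, and use dominated convergence at $\mathit{eval}$. The last claim is the case $k=1$, applied to the contexts $T_t(\Box)$ and $\mathsf{let}\ z=\Box\ \mathsf{in}\ T_t(z)$. ∎

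## 4 Random Labels in Place of Continuity

The known coincidence theorems for uncountably many labels [2, 11] reduce to a countable dense set of labels. We instead *average* over labels, which requires no topology.

A *skeleton* is a test whose label occurrences are left blank. A *sampler* is a standard Borel probability space $(Z,m)$ with a map $\ell:Z\to\mathcal A$ such that $(z,s)\mapsto h_{\ell(z)}(s)$ is a kernel. For a skeleton $u$ with $n$ blanks, let $\pi_u(\vec z,s)$ be the success probability at $s$ of $u$ filled with $\ell(z_1),\dots,\ell(z_n)$. By induction on $u$, this function is jointly measurable.

**Definition 4.1.** An LMP is *randomly testable* if it has a sampler with the following property: whenever $\pi_u(\cdot,s)=\pi_u(\cdot,s')$ holds $m^{\otimes n}$-almost everywhere for every skeleton $u$, we have $s\sim_{\rm test}s'$.

**Theorem 4.2.** *In a randomly testable LMP,*

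$${\sim_{\rm state}}={\sim_{\rm event}}={\sim_{\rm logic}}={\sim_{\rm test}}.$$

*Moreover, this relation is a state bisimulation, and it equals $\{(s,s'):\theta(s)=\theta(s')\}$ for a Borel map $\theta$ into a compact metrizable space.*

*Proof.* Fix a countable algebra generating the Borel sets of $Z$. For a skeleton $u$ with $n$ blanks and a product $B$ of $n$ sets from this algebra, put

$$f_{u,B}(s)=\int_B\pi_u(\vec z,s)\,m^{\otimes n}(d\vec z).$$

These functions form a countable family $\mathcal F$ of Borel maps $S\to[0,1]$. The family contains $1$. It is closed under products, because $f_{u,B}f_{u',B'}=f_{u\wedge u',B\times B'}$.

Let $\theta=(f)_{f\in\mathcal F}:S\to[0,1]^{\mathcal F}$. The sets $B$ form a generating π-system. Hence $\theta(s)=\theta(s')$ exactly when $\pi_u(\cdot,s)=\pi_u(\cdot,s')$ almost everywhere for all $u$. By hypothesis, this happens exactly when $s\sim_{\rm test}s'$.

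Now let $s\sim_{\rm test}s'$, and let $a$ be *any* label. Write $u[\vec z]$ for the filled skeleton. By Fubini's theorem,

$$\int f_{u,B}\,dh_a(s)=\int_B\Pr\nolimits_{a\cdot u[\vec z]}(s)\,m^{\otimes n}(d\vec z)=\int f_{u,B}\,dh_a(s').$$

Thus the images of $h_a(s)$ and $h_a(s')$ under $\theta$ give the same integral to every monomial in the coordinates. By the Stone–Weierstrass theorem, these images are equal.

Let $X$ be a $\sim_{\rm test}$-closed Borel set. Then $\theta(X)$ and $\theta(S\setminus X)$ are disjoint analytic sets. By Lusin's theorem, $X=\theta^{-1}(D)$ for some Borel $D$. Therefore $h_a(s,X)=h_a(s',X)$. So $\sim_{\rm test}$ is a state bisimulation, and Theorem 3.1 finishes the proof. ∎

A kernel $k$ between Polish spaces is *Feller continuous* if $x\mapsto\int f\,dk(x)$ is continuous for every bounded continuous $f$. The coincidence theorem of [2, §4] assumes Feller continuity both in the state and in the label. The first assumption alone turns out to be enough.

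**Corollary 4.3.** *An LMP is randomly testable under either of the following hypotheses.*

1. *$S$ is Polish and every $h_a$ is Feller continuous. In this case $\sim_{\rm test}$ is also closed.*
2. *$\mathcal A$ is a separable metric space, and $a\mapsto h_a(s,X)$ is continuous for every $s$ and Borel $X$ (compare [11]).*

*Proof.* It suffices to find a countable set of labels whose tests determine $\sim_{\rm test}$. A sampler giving positive mass to each of these labels then works.

In case 1, every $\Pr_t$ is continuous. So the open sets $\{(s,s'):\Pr_t(s)\ne\Pr_t(s')\}$ cover the complement of $\sim_{\rm test}$. Since $S^2$ is second countable, countably many of them cover it.

In case 2, uniform approximation by simple functions shows that $a\mapsto\int f\,dh_a(s)$ is continuous for bounded Borel $f$. By induction and dominated convergence, $\Pr_t(s)$ is continuous in each label occurrence separately. Agreement on tests over a countable dense set thus extends to all tests, one occurrence at a time. ∎

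**Example 4.4.** In a randomly testable LMP, no countable set of labels need suffice. Let $K\subseteq\mathbb R$ be compact, nowhere dense and of positive measure. Take $S=[0,1]\times\{0,1\}$ and $\mathcal A=\mathbb Q\sqcup\mathbb R$. All transitions are loops of probability one. A label $q$ from the first summand is enabled at $(x,i)$ if $x\le q$. A label $a$ from the second is enabled if $i=1$ and $a-x\in K$.

Mix a Gaussian on $\mathbb R$ with positive weights on $\mathbb Q$. Any two distinct states are then separated by a set of labels of positive measure. On the other hand, $B-K$ is meagre for every countable $B\subseteq\mathbb R$. For $x\in[0,1]\setminus(B-K)$, no test over $\mathbb Q\sqcup B$ separates $(x,0)$ from $(x,1)$. So no choice of topologies brings this LMP under Corollary 4.3.

## 5 Full Abstraction without Spikes

In this section the signature is spike-free.

**Proposition 5.1.** *$\mathcal M$ is randomly testable.*

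*Proof.* The label set is a countable sum of Euclidean spaces, some of dimension zero. Take this space as $Z$, let $\ell$ be the identity, and let $m$ be a mixture, with positive weights, of the standard Gaussians on the summands. Suppose that $s$ and $s'$ agree almost everywhere on every skeleton.

Given any test, replace the occurrences of numerals in its value labels by distinct variables $\vec y$. Call the result $t$, and write $t[\vec r]$ for its instances. The tests $t^{(k)}$ and $t_{(j)}$ have the same occurrences of value labels as $t$, and there are countably many of them. So for almost every $\vec r$, the states $s$ and $s'$ agree on all the tests $t^{(k)}[\vec r]$ and $t_{(j)}[\vec r]$.

A finite measure on $[0,1]$ is determined by its mass and moments. Lemma 3.4 therefore gives

$$[\![T_t(s)[\vec r/\vec y]]\!]=[\![T_t(s')[\vec r/\vec y]]\!]$$

for almost every $\vec r$. By Lemma 2.4, this holds for every $\vec r$. Taking first moments, $s$ and $s'$ agree on every $t[\vec r]$, including the original test. ∎

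By Theorem 4.2, the four equivalences on $\mathcal M$ are a single relation $\sim$, given by a Borel map $\theta$. We prove it sound by Howe's method [13], following the strategy of [8]. We give the argument because our signatures are more general.

**Proposition 5.2.** ${\sim}\subseteq{\equiv}$.

*Proof.* Let $\mathcal H$ be the least relation on possibly open expressions of equal sort and type that satisfies two rules.

- **(H1)** Expressions with the same outermost constructor are related if their immediate subexpressions are. Variables and numerals count as nullary constructors, and regarding a value as a term counts as a unary one.
- **(H2)** If $e,e',e''$ are closed, $e\mathrel{\mathcal H}e'$ and $e'\sim e''$, then $e\mathrel{\mathcal H}e''$.

The relation $\mathcal H$ is reflexive, and related expressions have the same free variables. It is preserved by substituting related closed values. This follows by induction on derivations, since substitution does not affect the closed expressions in (H2).

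The relation $\mathcal H$ is also analytic. Indeed, the pairs with a derivation of height at most $n+1$ arise from those of height at most $n$ by finite products, Borel images, countable unions and composition with the Borel relation $\sim$.

If $e\mathrel{\mathcal H}e''$ are closed, transitivity of $\sim$ gives an $e'\sim e''$ such that $e\mathrel{\mathcal H}e'$ is derived by (H1). With Lemma 3.3, this yields three facts about closed values.

- **(a)** If $r\mathrel{\mathcal H}W$, then $W=r$.
- **(b)** If $\mathsf{in}_iV\mathrel{\mathcal H}W$, then $W=\mathsf{in}_iW'$ with $V\mathrel{\mathcal H}W'$. The same holds for $\mathsf{fold}$.
- **(c)** If $\lambda x.P\mathrel{\mathcal H}W$, then there is $P'$ with $P\mathrel{\mathcal H}P'$ and $(\lambda x.P')U\sim WU$ for all closed arguments $U$.

For measures on the closed values of a type $\sigma$, write $\mu\preceq\nu$ if $\mu(A)\le\nu(B)$ whenever $A,B$ are Borel and the image $\mathcal H[A]$ is contained in $B$. Applying this to superlevel sets shows, for Borel $f,g$ with values in $[0,1]$, that

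$$\mu\preceq\nu\ \text{ and }\ \big(V\mathrel{\mathcal H}W\Rightarrow f(V)\le g(W)\big)\quad\text{imply}\quad\int f\,d\mu\le\int g\,d\nu.\tag{4}$$

*Step 1: if $\mu\preceq[\![N']\!]$ and $N'\sim N$, then $\mu\preceq[\![N]\!]$.* Let $\mathcal H[A]\subseteq B$, and let $B^c$ be the set of closed values of type $\sigma$ outside $B$. By (H2), the analytic sets $\theta(\mathcal H[A])$ and $\theta(B^c)$ are disjoint. Choose a Borel set $D$ containing the first and missing the second, and put $B'=\theta^{-1}(D)$. Then $B'$ is Borel and $\sim$-closed, contains $\mathcal H[A]$, and misses $B^c$. Since $\sim$ is a state bisimulation,

$$\mu(A)\le[\![N']\!](B')=[\![N]\!](B')\le[\![N]\!](B).$$

*Step 2: if $M\mathrel{\mathcal H}N$ are closed terms, then $[\![M]\!]_n\preceq[\![N]\!]$ for all $n$.* We use induction on $n$, the case $n=0$ being trivial. By Step 1, we may assume that the last rule used is (H1).

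- If $M$ is a value, the claim is immediate.
- If $M=p(\vec r)$, then $N=M$ by (a). The claim follows from reflexivity of $\mathcal H$.
- If $M$ is a $\mathsf{case}$ or an $\mathsf{unfold}$, then by (b) both terms reduce in one step to related terms. The induction hypothesis applies.
- Let $M=(\lambda x.P)U$ and $N=WU'$, and take $P'$ from (c). By the induction hypothesis,
$$[\![M]\!]_{n+1}=[\![P[U/x]]\!]_n\preceq[\![P'[U'/x]]\!]=[\![(\lambda x.P')U']\!].$$
Since $(\lambda x.P')U'\sim N$, Step 1 applies.
- Let $M=\mathsf{let}\ x=M_1\ \mathsf{in}\ P$ and $N=\mathsf{let}\ x=N_1\ \mathsf{in}\ P'$, and let $\mathcal H[A]\subseteq B$. By the induction hypothesis, (4) applies to $[\![M_1]\!]_n\preceq[\![N_1]\!]$ with $f(V)=[\![P[V/x]]\!]_n(A)$ and $g(W)=[\![P'[W/x]]\!](B)$. By (1) and (2), $[\![M]\!]_{n+1}(A)\le[\![N]\!](B)$.

Finally, let $M\sim N$ be two terms or two values of the same type. Then $C[M]\mathrel{\mathcal H}C[N]$ for every context $C$. By (a), we may take $A=B$ at type $\mathsf{real}$. Step 2 gives $[\![C[M]]\!]\le[\![C[N]]\!]$, and symmetry gives equality. ∎

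Together with Lemma 3.4, these results prove the positive half of the dichotomy.

**Theorem 5.3.** *For every spike-free signature, ${\sim_{\rm state}}={\sim_{\rm event}}={\sim_{\rm logic}}={\sim_{\rm test}}={\equiv}$ on $\mathcal M$, and this relation is Borel.*

## 6 Full Abstraction with Memory

We return to an arbitrary signature. A test on $\mathcal M$ cannot use an earlier result as an argument, which is the source of the unsoundness found in [2]. We remove this limitation by adapting the environments of [19] and the tuples of [7] to continuous distributions.

**Definition 6.1.** The states of the LMP $\mathcal E$ are the closed terms and the nonempty tuples $\vec V$ of closed values. The label $\mathit{eval}$ takes $M$ to $[\![M]\!]$, viewed as a measure on 1-tuples. For each $\Gamma=x_1{:}\sigma_1,\dots,x_n{:}\sigma_n$ there are also the following labels, enabled only on tuples of type $\Gamma$.

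- $\mathit{run}(Q)$, where $Q$ is typed in $\Gamma$ and has the form $x_iU$, $p(\vec U)$ or $\mathsf{unfold}\,x_i$. It appends a value drawn from $[\![Q[\vec V/\vec x]]\!]$.
- $\mathit{case}(i,j)$, where $\sigma_i$ is a sum. It appends $W$ if $V_i=\mathsf{in}_jW$, and is disabled otherwise.
- $(i\le q)$, where $\sigma_i=\mathsf{real}$ and $q\in\mathbb Q$. It loops with probability $\mathit{op}(V_i,q)$.

A *trace* is a test without conjunctions.

**Theorem 6.2.** *For every signature and all closed terms $M,N$ of the same type, the following are equivalent:*

1. *$M\equiv N$;*
2. *$M$ and $N$ are event bisimilar (equivalently, logically or test equivalent) in $\mathcal E$;*
3. *$M$ and $N$ pass every trace of $\mathcal E$ with the same probability.*

*Proof.* (1 ⇒ 2). Compile tests as in Section 3.3, keeping one variable for each component of the tuple. The only new clause turns $\mathit{run}(Q)\cdot t$ into $\mathsf{let}\ x_{n+1}=Q\ \mathsf{in}\ T_t$. By induction and (1), the first moment of the compiled test is its success probability.

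(2 ⇒ 3) is immediate.

(3 ⇒ 1). Call two finite measures $\mu,\nu$ on tuples of type $\Gamma$ *matched* if $\int\Pr_t\,d\mu=\int\Pr_t\,d\nu$ for every trace $t$. Applying the same label to matched measures gives matched measures. Matched measures have the same mass. As in Lemma 3.3(3), they also have the same marginal on each real component.

We claim that for matched $\mu,\nu$ and every $\Gamma\vdash P:\mathsf{real}$,

$$\int[\![P[\vec V/\vec x]]\!]_k\;\mu(d\vec V)\le\int[\![P[\vec V/\vec x]]\!]\;\nu(d\vec V).$$

We use induction on $k$, the case $k=0$ being trivial. If $P$ is a numeral or a variable, the claim follows from the equality of masses or marginals. Otherwise $P=E[Q]$, and there are three cases.

- $Q$ is a deterministic redex. Its contraction commutes with substitution, so the induction hypothesis applies to the reduct.
- $Q$ is $x_iU$, $p(\vec U)$ or $\mathsf{unfold}\,x_i$. Apply $\mathit{run}(Q)$ to both measures, and use the induction hypothesis for $E[x_{n+1}]$. Conclude by (3) on the left and (1) on the right.
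- $Q$ is a $\mathsf{case}$ on $x_i$ with branches $M_j$. For each $j$, apply $\mathit{case}(i,j)$ to both measures and use the induction hypothesis for $E[M_j[x_{n+1}/x]]$. Then sum over $j$.

By assumption, $[\![M]\!]$ and $[\![N]\!]$ are matched. Take $P=E[x_1]$, let $k\to\infty$, and use symmetry and (1). This gives $[\![E[M]]\!]=[\![E[N]]\!]$, so Lemma 2.2 applies. ∎

## 7 One Spike Is Enough

### 7.1 Hidden Parameters

The following lemma expresses that a random parameter cannot be guessed exactly from observations that all have a density with respect to one fixed measure. For a value $V$ with a free real variable $x$, write $V_r=V[r/x]$.

**Lemma 7.1.** *Let $\gamma$ be $\mathsf{real}$ or $\mathsf{real}+\mathsf{real}$, and let $x:\mathsf{real}\vdash V,W:\gamma\to\mathsf{real}$ be values. Assume that:*

1. *for each closed value $U:\gamma$, we have $[\![V_rU]\!]=[\![W_rU]\!]$ for almost every $r$;*
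2. *there is a probability measure $\eta$ with $[\![V_rU]\!]\ll\eta$ for all $r$ and $U$.*

*Then $(\mathsf{let}\ x=\mathsf{sample}\ \mathsf{in}\ V)\equiv(\mathsf{let}\ x=\mathsf{sample}\ \mathsf{in}\ W)$.*

*Proof.* By Theorem 6.2, it suffices to consider a trace $\mathit{eval}\cdot a_1\cdots a_k\cdot\omega$ whose labels fit the successive tuple types. Any other trace, except $\omega$, fails on both sides.

We prove the following invariant by induction on $j$. After $\mathit{eval},a_1,\dots,a_j$, the two states are distributed as $(V_r,\vec R)$ and $(W_r,\vec R)$, where $(r,\vec R)$ has the *same* subdistribution $\mu_j$ on both sides. The components of $\vec R$ have type $\mathsf{real}$, $\mathsf{bool}$ or $\mathsf{unit}$. Finally, $\mu_j\ll\mathrm{Leb}\otimes\rho_j$ for some finite measure $\rho_j$.

This is clear for $j=0$. For the inductive step, note that in the current environment values of type $\mathsf{real}$ or $\gamma$ cannot mention $x_1$. There is also no value of type $\mathsf{void}$, so components of type $\mathsf{unit}$ cannot be applied.

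Suppose that $a_{j+1}$ is not of the form $\mathit{run}(x_1U)$. Then it acts on $\vec R$ alone, by the same kernel on both sides. Let $\rho_{j+1}$ be the image of $\rho_j$ under this kernel.

Suppose that $a_{j+1}=\mathit{run}(x_1U)$. The argument $U$ depends only on $\vec R$. By assumption 1 and Fubini's theorem, the Borel set of pairs $(r,\vec R)$ at which the two answer distributions differ is null for $\mathrm{Leb}\otimes\rho_j$. It is therefore null for $\mu_j$, so both sides produce the same $\mu_{j+1}$. By assumption 2, we may take $\rho_{j+1}=\rho_j\otimes\eta$.

On both sides, the trace succeeds with probability equal to the mass of $\mu_k$. ∎

**Example 7.2.** In any instance of $\Lambda_{\mathbb P}$, consider the programs from the introduction:

$$
\begin{aligned}
M_<&=\mathsf{let}\ x=\mathsf{sample}\ \mathsf{in}\ \lambda y.\,\mathsf{if}\ y<x\ \mathsf{then}\ 1\ \mathsf{else}\ 0,\\
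M_\le&=\mathsf{let}\ x=\mathsf{sample}\ \mathsf{in}\ \lambda y.\,\mathsf{if}\ x<y\ \mathsf{then}\ 0\ \mathsf{else}\ 1.
\end{aligned}
$$

Lemma 7.1, with $\eta$ uniform on $\{0,1\}$, gives $M_<\equiv M_\le$.

For a closed value $V:\mathsf{real}\to\mathsf{real}$, let $\xi(V)=\sup\{q\in\mathbb Q:[\![Vq]\!]=\delta_1\}$ if this is finite, and $\xi(V)=0$ otherwise. The set

$$A=\{V:[\![V\,\xi(V)]\!]=\delta_1\}$$

is Borel. It is closed under $\sim_{\rm test}$ by Lemma 3.3(4), and hence under every state bisimulation. On the values returned by either program, $\xi$ is the sampled threshold. So $[\![M_<]\!](A)=0$ and $[\![M_\le]\!](A)=1$, and the two programs are not state bisimilar.

The set $A$ is closed under $\equiv$ as well. Thus contextual equivalence itself violates the bisimulation clause for $\mathit{eval}$. No change to the other labels can repair this, which explains why state bisimilarity is absent from Theorem 6.2.

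### 7.2 The Dichotomy

We now show that any spike causes both failures, even without conditionals. The unsoundness argument generalizes the counterexample in [2, §6].

**Proposition 7.3.** *If the signature has a spike, then ${\sim_{\rm test}}\not\subseteq{\equiv}$ and ${\equiv}\not\subseteq{\sim_{\rm state}}$ on $\mathcal M$.*

*Proof.* Let $(F,G)$ be a spike, and let $K$ be the null set of inputs on which $F$ and $G$ differ. After translating the input, we may assume $0\in K$.

Next replace $F$ by $\lambda y.\,Fy+\mathsf{sample}$, and likewise $G$. This convolves each output distribution with the uniform one, so all output distributions become absolutely continuous. The set $K$ is unchanged. Indeed, the Fourier transform of the uniform distribution has isolated zeros, so this convolution is injective on finite measures.

For $L\in\{F,G\}$ and $c\in\{0,1\}$, define

$$
\begin{aligned}
V^{L,c}&=\lambda z.\,\mathsf{case}\ z\ \mathsf{of}\ \{\mathsf{in}_1y\Rightarrow x+c\times\mathsf{sample};\ \ \mathsf{in}_2y\Rightarrow L(y-x)\},\\
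M^{L,c}&=\mathsf{let}\ x=\mathsf{sample}\ \mathsf{in}\ V^{L,c}.
\end{aligned}
$$

Both have type $(\mathsf{real}+\mathsf{real})\to\mathsf{real}$. For every closed argument $U$,

$$[\![V^{F,c}_rU]\!]=[\![V^{G,c}_rU]\!]\quad\text{for almost every }r.\tag{5}$$

The only exceptions arise when $U=\mathsf{in}_2a$ and $r\in a-K$.

*Unsoundness: $c=0$.* The context

$$\mathsf{let}\ d=\Box\ \mathsf{in}\ \mathsf{let}\ w=d(\mathsf{in}_10)\ \mathsf{in}\ d(\mathsf{in}_2w)$$

produces $[\![L0]\!]$ from $M^{L,0}$. Since $0\in K$, we get $M^{F,0}\not\equiv M^{G,0}$.

Now fix a finite set of labels. For almost every $r$, equation (5) holds for all arguments in this set. For such $r$, Lemma 3.3(1) and induction on tests show that $V_r^{F,0}$ and $V_r^{G,0}$ agree on all tests over these labels. By integration and another induction on tests, so do $M^{F,0}$ and $M^{G,0}$. Each test has finitely many labels, so $M^{F,0}\sim_{\rm test}M^{G,0}$.

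*Incompleteness: $c=1$.* All answer distributions are now absolutely continuous. Lemma 7.1, with $\eta$ Gaussian, gives $M^{F,1}\equiv M^{G,1}$.

For a closed value $V$ of the same type, let

$$\xi(V)=\inf\{q\in\mathbb Q:[\![V(\mathsf{in}_10)]\!]((-\infty,q])>0\}$$

if this is finite, and $\xi(V)=0$ otherwise. The set

$$A=\{V:[\![V(\mathsf{in}_2\,\xi(V))]\!]=[\![F0]\!]\}$$

is Borel. By Lemma 3.3(4) and Theorem 3.1, it is closed under every state bisimulation. Since $\xi(V_r^{L,1})=r$, we have $[\![M^{F,1}]\!](A)=1$ and $[\![M^{G,1}]\!](A)=0$. Hence $M^{F,1}\not\sim_{\rm state}M^{G,1}$. ∎

**Theorem 7.4 (Characterization of Full Abstraction).** *For every signature, the following are equivalent, all relations being taken on $\mathcal M$:*

1. *the signature is spike-free;*
2. *${\sim_{\rm state}}={\sim_{\rm event}}={\sim_{\rm logic}}={\sim_{\rm test}}={\equiv}$;*
3. *state bisimilarity is complete;*
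4. *event bisimilarity is sound;*
5. *state and event bisimilarity coincide.*

*Proof.* Theorem 5.3 gives 1 ⇒ 2, and 2 implies 3, 4 and 5. If 1 fails, then 3 and 4 fail by Proposition 7.3 and Theorem 3.1. Finally, 5 implies 3 because ${\equiv}\subseteq{\sim_{\rm event}}$ by Lemma 3.4 and Theorem 3.1. ∎

**Corollary 7.5.** *Applicative bisimilarity is not fully abstract for $\Lambda_{\mathbb P}$, whatever its primitive functions. More precisely, ${\sim_{\rm state}}\subsetneq{\equiv}\subsetneq{\sim_{\rm event}}$.*

*Proof.* The first inclusion is the soundness theorem of [8], as stated in [2, §6.1]. The second is Lemma 3.4. Both are strict because $\Lambda_{\mathbb P}$ has a spike. ∎

## 8 On the Necessity of Continuity

### 8.1 Continuity Is Sufficient, but Not Necessary

An *arc* is the restriction to some interval $[0,\varepsilon)$ of a function that is real analytic around $0$. A function $f:\mathbb R^n\to\mathbb R$ *preserves arcs* if $f(\gamma_1,\dots,\gamma_n)$ is an arc, after shrinking $\varepsilon$, whenever the $\gamma_i$ are arcs. Analytic functions preserve arcs. So do $\max$ and $\min$, because the difference of two arcs does not change sign near $0$.

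**Proposition 8.1.** *Suppose that every Boolean primitive ignores its arguments. Then the signature is spike-free in each of the following cases:*

1. *every numerical primitive is Feller continuous;*
2. *every numerical primitive other than $\mathsf{sample}$ is a function that preserves arcs.*

*Proof.* Let $F:\mathsf{real}\to\mathsf{real}$ be a closed value. Evaluate $Fx$ with $x$ symbolic, as in the modular semantics of [2]. Record each numerical call and continue with a fresh variable as its result. At each Boolean call, branch with the fixed probabilities of that primitive. No other rule inspects a real number. Thus

$$[\![Fr]\!]=\sum_jc_j\,[\![S_j[r/x]]\!],\qquad\sum_jc_j\le1,$$

where $j$ ranges over the countably many terminating branches. The weights $c_j$ do not depend on $r$. Each $S_j$ is a finite sequence of $\mathsf{let}$-bound numerical calls, followed by a variable or a numeral.

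Fix a bounded continuous $\varphi$. We claim that $r\mapsto\int\varphi\,d[\![S_j[r/x]]\!]$ is right-continuous.

In case 1 it is continuous. Indeed, if $k$ is Feller continuous, then so is $\vec y\mapsto\delta_{\vec y}\otimes k(\vec y)$, and Feller continuous kernels compose.

In case 2, $S_j$ computes $g(r,\vec u)$, where $\vec u$ lists its samples and $g$ preserves arcs. Each map $t\mapsto g(r+t,\vec u)$ is therefore an arc, and dominated convergence proves the claim.

Summing over $j$, the function $r\mapsto\int\varphi\,d[\![Fr]\!]$ is right-continuous. Two right-continuous functions that agree almost everywhere are equal. Since the functions $\varphi$ determine measures, there is no spike. ∎

Case 1 and Theorem 5.3 recover the full abstraction theorem for $\Lambda^c_{\mathbb P}$. They also cover coins of fixed bias, and conditioning by continuous weights in $[0,1]$. Case 2 goes beyond continuity.

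**Example 8.2.** Take $\mathit{op}(x,y)=\max(0,\min(1,1+y-x))$, and add to the mandatory primitives the function

$$f(x,y)=\begin{cases}\max\big(0,\;1-|y\,e^{1/x}-2|\big)&\text{if }x>0,\\0&\text{if }x\le0.\end{cases}$$

Since $f(x,2e^{-1/x})=1$ for $x>0$ and $f(0,0)=0$, this function is discontinuous. In particular $h_{\mathit{eval}}$ is not Feller continuous.

Nevertheless $f$ preserves arcs, a phenomenon familiar from real analysis (compare [3]). This is clear when $\gamma_1(0)\ne0$. When $\gamma_1(0)=0$, a nonzero value at a small $t>0$ requires $0<\gamma_2(t)<3e^{-1/(Ct)}$ for a constant $C>0$. But an arc is either identically zero or at least a fixed power of $t$ in absolute value near $0$. So $f(\gamma_1,\gamma_2)$ vanishes near $0$. All five equivalences therefore coincide for this signature.

### 8.2 Where Continuity Is Forced

In $\Lambda^c_{\mathbb P}$, real numbers cannot affect control flow. One might hope to relax this with a coin whose bias depends smoothly on a real argument. The next result rules this out. Its proof implements a sequential test of power one, an idea from statistics [17].

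**Proposition 8.3.** *Let the signature be spike-free, and let $B:\mathsf{real}\to\mathsf{bool}$ be a closed value that terminates almost surely on every input. Then the probability $b(r)$ that $Br$ returns true does not depend on $r$.*

*Proof.* Suppose that $b$ is not constant. If $b$ equals some $b(r_1)$ almost everywhere, then $B$ and $\lambda y.Br_1$ form a spike once their results are converted to $0$ and $1$. So there is a bounded interval $J$ on which $b$ is not almost everywhere constant.

Given $y$, draw $u$ uniformly from $J$ and $v$ uniformly from $[0,1]$. Call $B$ twice at $u$, obtaining bits $\beta_1,\beta_2$, and twice at $u+yv$, obtaining $\beta_3,\beta_4$. Compute $X=(\beta_1-\beta_3)(\beta_2-\beta_4)$ in the recursive type of integers. Then $|X|\le1$, and the mean of $X$ is

$$e(y)=\mathbb E\big[(b(u)-b(u+yv))^2\big].$$

Clearly $e(0)=0$. Suppose that $e(y)=0$ for some $y\ne0$. Then $b(u)=b(u')$ for almost all $u,u'\in J$ with $|u-u'|<|y|$. So $b$ is almost everywhere constant on each short subinterval of $J$, and hence on $J$, a contradiction. Thus $e(y)>0$ for all $y\ne0$.

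Let $Fy$ proceed in rounds $j=1,2,\dots$. In round $j$ it adds up $16^j$ fresh copies of $X$, and it stops with result $0$ if the sum is at least $8^j$. For $y=0$, Chebyshev's inequality bounds the probability of ever stopping by $\sum_{j\ge1}4^{-j}=1/3$. For $y\ne0$, the probability that the $j$-th sum reaches its threshold tends to $1$, so $Fy$ stops almost surely. Hence $F$ and $\lambda y.0$ differ exactly at $0$, and form a spike. ∎

**Theorem 8.4.** *Suppose that the primitives other than $\mathsf{sample}$ are total deterministic functions, and that the numerical ones are semialgebraic. Then the conditions of Theorem 7.4 hold if and only if the numerical functions are continuous and the Boolean ones are constant.*

*Proof.* Sufficiency is Proposition 8.1. Conversely, assume that there is no spike. A nonconstant Boolean primitive is nonconstant on some line, which Proposition 8.3 excludes.

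Let $g_1,g_2$ be composites of numerical functions and constants. The term $(1-\mathit{op}(g_1,0))\times(1-\mathit{op}(g_2,0))$ is nonzero exactly where both $g_i$ are positive. Comparing it with $0$ through Lemma 2.4 shows that

$$\{g_1>0\}\cap\{g_2>0\}\ \text{ is empty or has positive measure.}\tag{6}$$

Suppose that a primitive $f:\mathbb R^n\to\mathbb R$ is discontinuous at $a$. For some $\varepsilon>0$, the point $a$ lies in the closure of $D=\{x:(f(x)-f(a))^2>\varepsilon\}$. By (6), every open ball around $a$ meets $D$ in a set of positive measure. A semialgebraic set of positive measure has interior points. So $a$ lies in the closure of the interior $O$ of $D$.

The Nash curve selection lemma [4, Proposition 8.1.13] gives an analytic semialgebraic curve $\alpha:(-1,1)\to\mathbb R^n$ with $\alpha(0)=a$ and $\alpha((0,1))\subseteq O$. The distance from $\alpha(t)$ to $\mathbb R^n\setminus O$ is a positive semialgebraic function on $(0,1)$. Semialgebraic functions of one variable grow at most polynomially at infinity [4, Proposition 2.6.1]. Applied to the reciprocal of this distance as a function of $1/t$, this shows that the distance is at least $t^k$ for some $k$ and all small $t>0$.

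Let $\gamma$ be the Taylor polynomial of $\alpha$ of degree $k$. Since $\gamma(t)-\alpha(t)$ vanishes to order at least $k+1$, there is $\delta>0$ such that $\gamma(t)\in O$ for $0<t<\delta$. Put

$$g_1(t)=\delta-t^2,\qquad g_2(t)=\varepsilon-\big(f(\gamma(t^2))-f(a)\big)^2.$$

Both functions are positive exactly when $t=0$, contradicting (6). ∎

## 9 Related Work

The closest work is that of Barthe et al. [2], from which we take the calculus and the applicative LMP. Their full abstraction theorem is a special case of Theorem 5.3, and their theorem on Feller continuous LMPs follows from Theorem 4.2 and Corollary 4.3(1). Examples 8.2 and 4.4 show that both extensions are strict. To our knowledge, the completeness question of [8] had remained open. Urbat [20] gives a general categorical account of Howe's method, which concerns congruence and not completeness.

The use of analytic sets in Theorem 4.2 follows the classical proofs for countably many labels [10, 11]. What we add is the averaging over labels. Fijalkow, Klin and Panangaden [11] showed that logical characterization can fail with uncountably many labels, and restored it under a continuity assumption. Moroni and Sánchez Terraf [16] classify bisimilarities over general state spaces with countably many labels.

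The view of a random real as a private name is developed by Sabok, Staton, Stein and Wolman [18], and a recent sheaf model also interprets name generation [12]. The candidate counterexample to completeness in [2] comes from this view, and hides the sampled real behind an equality test. Lemma 7.1 gives an operational proof of that contextual equivalence. Our counterexamples differ in that they reveal the sampled real in the limit, and this supplies the separating Borel set.

Wand et al. [22] characterize contextual equivalence for continuous distributions by logical relations that quantify over evaluation contexts. Sangiorgi and Vignudelli [19] obtain fully abstract environmental bisimulations for discrete probability.

## 10 Conclusion

Full abstraction of applicative reasoning with continuous sampling is decided at the single type $\mathsf{real}\to\mathsf{real}$. It holds exactly when programs of that type are determined by their behaviour on almost all inputs. Continuity is one way of ensuring this, and for semialgebraic primitives it is the only one. Languages with ordinary conditionals on reals fall on the other side of the dichotomy. For them, event bisimilarity can be repaired by adding memory, while state bisimilarity cannot.

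We have not described state bisimilarity itself in the presence of spikes. In particular, we do not decide whether it relates the private-name programs of [2], nor whether it is a projective relation.
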